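\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{rmks}[theorem]{Remarks}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ov}{\overline}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\x}{\mathbf x}
\newcommand{\db}{\mathbf d}
\newcommand{\eb}{\mathbf e}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Skew derivations and the Dixmier--Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
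Let $S=\A[z;\sigma,\delta]$ be an Ore extension of a quantum affine space, where $\sigma$ is toric and $\delta$ is inner on the quantum torus. Each homogeneous component of $\delta$ that is outer on $\A$ is $\kappa$-skew for some $\kappa\neq 1$. Assuming that these scalars generate a torsion-free group, we show that $S$ satisfies the Dixmier--Moeglin equivalence if and only if the group is cyclic. Consequently the equivalence fails for an affine Noetherian complex algebra of Gelfand--Kirillov dimension three, where its Poisson analogue is known to hold, and for Koszul Artin--Schelter regular algebras of dimension four.

We also show that, for affine Noetherian complex algebras, the equivalence passes from $A$ to $A[x;\sigma,\delta]$ whenever $\sigma$ is locally finite and $\delta$ is $q$-skew, with $q$ not a root of unity. This extends results of Goodearl and Letzter and of Bell, Wu and Wu, with no assumption of a torus action, of local nilpotency or of complete primeness.
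\end{abstract}

\maketitle

\section{Introduction}
Let $\K$ be an algebraically closed field of characteristic zero and let $R$ be a Noetherian $\K$-algebra. A prime ideal $P$ of $R$ is \emph{rational} if the Goldie quotient ring $\Fract(R/P)$ has centre $\K$, and is \emph{locally closed} if it is not the intersection of the prime ideals that strictly contain it. The algebra $R$ satisfies the \emph{Dixmier--Moeglin equivalence} if its primitive ideals, its rational primes and its locally closed primes coincide.

A \emph{quantum affine space} $\A$ has generators $x_1,\dots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=1=q_{ij}q_{ji}$. Inversion of all the $x_i$ gives the \emph{quantum torus} $\T$ and inversion of some of them gives a \emph{selectively localized quantum space}. An automorphism of such an algebra is \emph{toric} if every $x_i$ is an eigenvector.

The equivalence, which was first proved for enveloping algebras, holds for many quantum algebras by a theorem of Goodearl and Letzter \cite{GL} on iterated Ore extensions with a suitable action of a torus. Without such an action much less is known. Lorenz \cite{L0} found a counterexample of exponential growth. Counterexamples of finite Gelfand--Kirillov dimension were given by Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM}. They are Ore extensions $A[x;\delta]$ of commutative algebras and have dimension at least four. They come from counterexamples to the Poisson version of the equivalence, which is shown in \cite{BLLM} to hold in dimension at most three. This left the question whether the equivalence holds for affine Noetherian complex algebras of dimension less than four; see the survey \cite{Bell}. On the positive side, Bell, Wu and Wu \cite{BWW} proved that it passes from an affine Noetherian complex algebra $A$ to $A[x;\sigma]$ and $A[x;\delta]$ when $\sigma$ and $\delta$ are locally finite, $A$ has finite Gelfand--Kirillov dimension and all primes of $A$ are completely prime. Their theorem does not cover extensions $A[x;\sigma,\delta]$ of mixed type.

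We shall answer the question negatively by determining when the equivalence holds for Ore extensions $S=\A[z;\sigma,\delta]$ in which $\sigma$ is toric and $\delta$ is inner on $\T$. Our method comes from the work of Jordan \cite{J}, who splits $\delta$ into homogeneous components and shows that each is either inner on $\T$ or conjugate to a derivation, the latter being possible only if $\sigma$ is inner on $\T$. In particular our condition on $\delta$ is automatic when $\sigma$ is outer on $\T$. Under this condition, a component that is outer on $\A$ can be deleted by inverting a single generator. We observe that such a component is $\kappa$-skew for a scalar $\kappa\neq1$, and we let $\Gamma(\delta)$ be the group generated by these scalars. Theorem~\ref{main} states that, if $\Gamma(\delta)$ is torsion-free,
\[
S\text{ satisfies the Dixmier--Moeglin equivalence}\iff\Gamma(\delta)\text{ is cyclic}.
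\]
For instance, the algebra with relations
\[
xt=3tx,\qquad tz=3zt,\qquad zx-2xz=1-t
\]
has Gelfand--Kirillov dimension three, and its zero ideal is primitive but not locally closed.

This smallest example is a down-up algebra in the sense of Benkart and Roby \cite{BR}. The finite-dimensional modules of down-up algebras were studied in \cite{CM,Jdu}, their primitivity in \cite{KK} and their residual finite-dimensionality in \cite{KS}. So the ingredients of that one example are in the literature, although we have not seen the consequence for the Dixmier--Moeglin equivalence recorded.

In the example, $\delta$ is the sum of a $2$-skew and a $6$-skew $\sigma$-derivation. We shall see in Theorem~\ref{qskew} that a single $q$-skew $\sigma$-derivation, with $q$ not a root of unity and $\sigma$ locally finite, never causes such a failure, whatever the affine Noetherian coefficient algebra. The point is that $q$-skewness excludes the side of Jordan's dichotomy on which $\delta$ behaves like a derivation. We combine this with arguments of Goodearl and Letzter and with Lorenz's theory of rational actions \cite{L1,L2}.

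Section 2 collects standard material and Section 3 treats $q$-skew derivations of general algebras. Section 4 concerns the generalized Weyl algebras to which, in Section 5, we reduce the Ore extensions of quantum affine space. Examples are given in Section 6 and iterated Ore extensions are discussed in Section 7.

\section{Preliminaries}
Noetherian and Ore conditions are two-sided, and $Z(R)$ is the centre of $R$. A linear endomorphism is \emph{locally finite} if every vector lies in a finite-dimensional invariant subspace. The trivial group counts as cyclic.

\subsection{Skew derivations}\label{skew}
Let $\sigma$ be an automorphism of a $\K$-algebra $A$. A $\sigma$-\emph{derivation} is a linear map $\delta$ with $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$, and in $A[x;\sigma,\delta]$ we have $xa=\sigma(a)x+\delta(a)$. For $u\in A$, the \emph{inner} $\sigma$-derivation $\delta_u$ is given by $\delta_u(a)=ua-\sigma(a)u$, and $A[x;\sigma,\delta+\delta_u]=A[x-u;\sigma,\delta]$.

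We say that $\delta$ is $q$-\emph{skew} if $\delta\sigma=q\sigma\delta$. This holds precisely when $\sigma$ extends to an automorphism of $A[x;\sigma,\delta]$ with $\sigma(x)=q^{-1}x$. In that case we have the $q$-Leibniz rule \cite[Section 6]{G},
\begin{equation}\label{leibniz}
\delta^m(ab)=\sum_{i=0}^m\binom{m}{i}_{\!q}\sigma^{m-i}\delta^i(a)\,\delta^{m-i}(b).
\end{equation}
We write $[m]=1+q+\dots+q^{m-1}$.

\subsection{Localization}\label{loc}
Let $E$ be an Ore set in a Noetherian algebra $R$. The primes of $RE^{-1}$ correspond, by contraction, to the primes $P$ of $R$ that are disjoint from $E$. For such $P$ the elements of $E$ are regular modulo $P$, and corresponding prime factors have the same Goldie quotient ring; see \cite[Chapter 10]{GW}. If $E$ is a $\sigma$-stable Ore set of regular elements of $A$ then, by \cite[Lemmas 1.3 and 1.4]{G}, it is an Ore set in $A[x;\sigma,\delta]$, with localization $AE^{-1}[x;\sigma,\delta]$.

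\subsection{The Dixmier--Moeglin equivalence}\label{dme}
We say that a Noetherian algebra has \emph{property} (RL) if its rational primes are locally closed. In a Noetherian algebra that satisfies the Nullstellensatz, locally closed primes are primitive and primitive ideals are rational \cite[Chapter II.7]{BG}, so (RL) is then the same as the Dixmier--Moeglin equivalence. This applies to iterated Ore extensions of $\K$, by \cite[Theorem 9.4.21]{McCR}, and to all affine Noetherian algebras when $\K$ is uncountable \cite[Chapter II.7]{BG}.

To show that a prime $P$ is locally closed, it suffices to divide the primes that strictly contain $P$ into finitely many classes and to find, for each class, an element outside $P$ that belongs to all of its members.

\begin{lemma}\label{patch}
Let $B$ be an Ore localization of a factor $R/I$ of a Noetherian algebra $R$, and let $X_B\subseteq\Spec R$ be the set of contractions of primes of $B$.
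\begin{enumerate}
\item If $R$ has {\rm(RL)} then so does $B$.
\item If $B$ has {\rm(RL)} and $P$ is a rational prime of $R$, then some element outside $P$ belongs to every member of $X_B$ that strictly contains $P$.
\item If $\Spec R$ is the union of finitely many sets $X_B$, where each $B$ has {\rm(RL)}, then $R$ has {\rm(RL)}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Subsection~\ref{loc}, contraction is a homeomorphism from $\Spec B$ to $X_B$ that respects rationality. This gives (i), and it gives (ii) when $P\in X_B$. If $P\notin X_B$ then either $I\not\subseteq P$, and any element of $I\backslash P$ will do, or $P/I$ meets the Ore set, and no member of $X_B$ contains $P$. Part (iii) follows from (ii).
\end{proof}

\begin{lemma}\label{prim}
Let $P$ be a prime ideal of a ring $R$ and let $b\in R$. Suppose that every prime strictly containing $P$ contains a power of $b$, and that $R/P$ embeds in a $\Z$-graded ring in which $b$ is regular and homogeneous of degree $1$. Then $P$ is primitive.
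\end{lemma}
\begin{proof}
For $r\neq0$ in the graded ring, $r(1-b)$ has at least two non-zero homogeneous components. Hence $1-b$ lies in a maximal left ideal of $R/P$. The resulting simple module has a non-zero vector fixed by $b$, so its annihilator contains no power of $b$ and must be $P$.
\end{proof}

\subsection{Rational actions}
Let an affine algebraic group $G$ act rationally on a Noetherian algebra $R$. For an ideal $I$, let $(I:G)=\bigcap_{g\in G}g(I)$. A proper $G$-stable ideal $I$ is $G$-\emph{prime} if it contains no product of two $G$-stable ideals that strictly contain it. Such an ideal is semiprime, because its radical is $G$-stable and is nilpotent modulo $I$. It is $G$-\emph{rational} if $Z(\Fract(R/I))^G=\K$, and it is $G$-\emph{locally closed} if it is not the intersection of the $G$-primes that strictly contain it. We shall use the following two theorems of Lorenz.

\begin{theorem}\label{lorenz}
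\begin{enumerate}
\item {\rm\cite[Theorem 1]{L1}} The map $P\mapsto(P:G)$ sends the rational primes of $R$ onto the $G$-rational $G$-primes.
\item {\rm\cite[Theorem 1]{L2}} A rational prime $P$ is locally closed if and only if $(P:G)$ is $G$-locally closed.
\end{enumerate}
\end{theorem}
Thus $R$ has (RL) if and only if every $G$-rational $G$-prime is $G$-locally closed.

\section{Ore extensions by $q$-skew derivations}
Until Proposition~\ref{der}, $A$ is a Noetherian algebra, $q\in\K^*$ is not a root of unity, $\delta$ is a $q$-skew $\sigma$-derivation of $A$, and $\sigma$ is extended to $R=A[x;\sigma,\delta]$ as in Subsection~\ref{skew}. The first two lemmas are, in essence, in \cite{G} and \cite{GL}.

\begin{lemma}\label{radical}
The prime radical $N$ of $A$ is $\delta$-stable.
\end{lemma}
\begin{proof}
Note that $\sigma(N)=N$ and $\delta(N^i)\subseteq N^{i-1}$. For $a_1,\dots,a_m\in N$, \eqref{leibniz} and induction give
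\[
\delta^m(a_1\dots a_m)\equiv[m][m-1]\dots[1]\;\sigma^{m-1}\delta(a_1)\,\sigma^{m-2}\delta(a_2)\dots\delta(a_m)\bmod N.
\]
Choose $m$ with $N^m=0$. As $\sigma\delta(N)=\delta(N)$, the ideal $N+\delta(N)$ has its $m$th power in $N$, so it is equal to $N$.
\end{proof}

\begin{lemma}\label{one}
If $A$ has no $\sigma$-stable ideals other than $0$ and $A$, then $R$ has at most one non-zero proper $\sigma$-stable semiprime ideal.
\end{lemma}
\begin{proof}
Let $L$ be such an ideal and let $m$ be the least degree of a non-zero element of $L$. The coefficients of $x^m$ in elements of $L$ of degree at most $m$ form a $\sigma$-stable ideal of $A$. So $m\geq1$ and $L$ contains a unique element $f=x^m+cx^{m-1}+\cdots$. By minimality, $q^m\sigma(f)=f$ and $fa=\sigma^m(a)f$ for $a\in A$. The coefficients of $x^{m-1}$ give $\sigma(c)=q^{-1}c$ and
\[
[m]\sigma^{m-1}\delta(a)+c\sigma^{m-1}(a)=\sigma^m(a)c.
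\]
Hence $\delta=\delta_u$, where $u=-q^{m-1}[m]^{-1}c$. With $w=x-u$, we have $R=A[w;\sigma]$ and $\sigma(w)=q^{-1}w$.

Now let $L'$ be any ideal of the stated kind and let $0\neq g=\sum a_kw^k\in L'$. For each $j$, $L'$ contains
\[
wg-q^j\sigma(g)w=\sum_k(1-q^{j-k})\sigma(a_k)w^{k+1}.
\]
Removing terms in this way, we find a non-zero element $aw^k\in L'$. The hypothesis on $A$ gives $w^k\in L'$, and $w\in L'$ because $w$ is normal and $L'$ is semiprime. As $R/wR\simeq A$, it follows that $L'=wR$.
\end{proof}

The next lemma is the form in which we use the dichotomy of \cite{J}. If $\delta$ acts non-trivially on a $\sigma$-fixed central element then $\sigma$ is induced by a normal element, and this is incompatible with $q$-skewness.

\begin{lemma}\label{centre}
Suppose that $A$ is semiprime. If $c\in Z(A)$ and $\sigma(c)=c$ then $c\in Z(R)$.
\end{lemma}
\begin{proof}
Let $t=\delta(c)$. The equation $\delta(ca)=\delta(ac)$ reduces to $ta=\sigma(a)t$ for all $a\in A$, so $t$ is normal. Also $t=\delta\sigma(c)=q\sigma(t)$. Therefore $t^2=\sigma(t)t=q^{-1}t^2$, whence $t^2=0$ and $t=0$.
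\end{proof}

\begin{theorem}\label{qskew}
Let $A$ be an affine Noetherian algebra with {\rm(RL)}, let $\sigma$ be a locally finite automorphism of $A$ and let $\delta$ be a $q$-skew $\sigma$-derivation, where $q$ is not a root of unity. Then $R=A[x;\sigma,\delta]$ has {\rm(RL)}. In particular $A[x;\sigma]$ and $A[x^{\pm1};\sigma]$ have {\rm(RL)}.
\end{theorem}
\begin{proof}
Let $V$ be a finite-dimensional $\sigma$-stable generating subspace of $A$ and let $G$ be the Zariski closure of $\langle\sigma\rangle$ in $GL(V\oplus\K x)$. Preservation of the ideal of relations in the tensor algebra is a closed condition, so $G$ acts rationally on $R$. The $G$-stable subspaces of $R$ are the $\sigma$-stable ones, and they include $A$.

Let $P$ be a $G$-prime of $R$ and let $I=P\cap A$. Then $I$ is $\sigma$-stable, and it is $\delta$-stable because $\delta(a)=xa-\sigma(a)x$. By Lemma~\ref{radical}, applied to $A/I$, the radical $N$ of $I$ generates a $G$-stable ideal $NR$ that is nilpotent modulo $P$. Hence $N\subseteq P$ and $I$ is semiprime.

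Let $E$ be the set of regular elements of $A/I$ and let $F=\Fract(A/I)$. The image of $E$ in $R/P$ is an Ore set, so the elements of $R/P$ that are killed on the right by a member of $E$ form a $G$-stable ideal. This is finitely generated as a left ideal, so it is killed by a single member of $E$. Its right annihilator is therefore a non-zero $G$-stable ideal, and the ideal itself is $0$. By symmetry $E$ is regular modulo $P$. Thus $F$ embeds $G$-equivariantly in $\Fract(R/P)$, and $P$ is the contraction of a proper $\sigma$-stable semiprime ideal of $F[x;\sigma,\delta]$.

Now suppose that $P$ is $G$-rational. By Lemma~\ref{centre}, applied to $F$, every element of $Z(F)^G$ is central in $\Fract(R/P)$. Hence $Z(F)^G=\K$. It follows that $G$ permutes the simple components of $F$ transitively, so $I$ is a $G$-rational $G$-prime of $A$. By Theorem~\ref{lorenz}, the intersection $I^+$ of the $G$-primes of $A$ that strictly contain $I$ is not $I$, so $I^+\not\subseteq P$.

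Let $P'$ be a $G$-prime that strictly contains $P$. The ideal $P'\cap A$ is $G$-stable and semiprime, so it is an intersection of $G$-primes. Hence either $I^+\subseteq P'$ or $P'\cap A=I$. Every $\sigma$-stable ideal of $F$ is generated by a $G$-stable ideal of $A/I$ and so is $0$ or $F$. By Lemma~\ref{one}, there is at most one $P'$ with $P'\cap A=I$. As $P$ is $G$-prime, it follows that $P$ is $G$-locally closed. By Theorem~\ref{lorenz}, $R$ has (RL).

For the last statement, take $\delta=0$ and $q=2$ and use Lemma~\ref{patch}(i).
\end{proof}

In particular, selectively localized quantum spaces have (RL), as is known from \cite{GL}. Lorenz's theorems also remove the extra hypotheses from the derivation case of \cite{BWW}.

\begin{prop}\label{der}
If $A$ is an affine Noetherian algebra with {\rm(RL)} and $\delta$ is a locally finite derivation of $A$, then $R=A[x;\delta]$ has {\rm(RL)}.
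\end{prop}
\begin{proof}
Let $V$ be a finite-dimensional $\delta$-stable generating subspace and let $H$ be the smallest closed subgroup of $GL(V)$ whose Lie algebra contains $\delta|_V$. Then $H$ acts rationally on $A$ by automorphisms that commute with $\delta$. Let $G=H\times(\K,+)$ act on $R$, with $H$ fixing $x$ and with $\mu\in\K$ fixing $A$ and sending $x$ to $x+\mu$. A $G$-stable ideal is closed under differentiation with respect to $x$, so it contains the coefficients of its elements. Hence $I\mapsto IR$ is a bijection, preserving products and intersections, from the $H$-stable ideals of $A$ to the $G$-stable ideals of $R$.

Suppose that $IR$ is a $G$-rational $G$-prime and let $c\in Z(\Fract(A/I))^H$. Multiplication by $c$ is an $H$-linear map on the essential ideal $\{a\in A/I:ca\in A/I\}$, so it commutes with $\delta$. Thus $\delta(c)=0$, $c$ is central in $\Fract(R/IR)$ and $c\in\K$. Therefore $I$ is $H$-rational, hence $H$-locally closed, and $IR$ is $G$-locally closed. The result follows from Theorem~\ref{lorenz}.
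\end{proof}

\section{Generalized Weyl algebras}
\subsection{Notation}
Let $D$ be a Noetherian algebra with an automorphism $\alpha$ and a regular central element $a$. The \emph{generalized Weyl algebra} $B=D(\alpha,a)$, see \cite{Bav,Jprim}, is generated by $D$, $x$ and $y$ subject to
\[
xr=\alpha(r)x,\quad yr=\alpha^{-1}(r)y\quad(r\in D),\qquad yx=a,\quad xy=\alpha(a).
\]
It is Noetherian and $\Z$-graded, its components being the free $D$-modules $Dx^k$ and $Dy^k$. The powers of $x$ form an Ore set of regular elements, with localization $D[x^{\pm1};\alpha]$.

We assume that $a=\sum_\chi a_\chi$ is a sum of non-zero eigenvectors for $\alpha$ with distinct eigenvalues $\chi$. Each $a_\chi$ is central in $D$ and normal in $B$. Let $\Gamma(a)$ be the subgroup of $\K^*$ generated by the ratios of these eigenvalues.

\subsection{The cyclic case}
\begin{prop}\label{gwapos}
Suppose that $D$ is affine with {\rm(RL)}, that $\alpha$ is locally finite and that $\Gamma(a)$ is torsion-free and cyclic. Then $B$ has {\rm(RL)}.
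\end{prop}
\begin{proof}
Let $P$ be a rational prime of $B$. If every $a_\chi\in P$ then $xy,yx\in P$, so $xBy\subseteq P$ and $B/P$ is a factor of $D[x;\alpha]$ or $D[y;\alpha^{-1}]$. Theorem~\ref{qskew} then applies. Otherwise let $s$ be the product of those $a_\chi$ that are not in $P$ and let $C=(B/P)[s^{-1}]$. We may disregard the primes that contain $s$.

In $C$, the ratios of the non-zero $a_\chi$ generate an abelian group $U$ of units that commute with $D$. They are eigenvectors for $\alpha$, in the sense that $xu=\gamma ux$ and $yu=\gamma^{-1}uy$, and the scalars $\gamma$ form a subgroup $\langle g\rangle$ of $\Gamma(a)$. Choose $h\in U$ with eigenvalue $g$. An element of $U$ with eigenvalue $1$ is central and so, $P$ being rational, is a scalar. Hence, in $C$,
\[
\alpha^k(a)=\chi^ka_\chi f(g^kh)\qquad(k\in\Z)
\]
for some fixed unit $a_\chi$ and some non-zero $f\in\K[T^{\pm1}]$. Either $g$ has infinite order, or $g=1$ and we may take $f$ to be constant.

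Suppose first that $x$ is not nilpotent modulo $P$. The primes that contain no power of $x$ are dealt with by Lemma~\ref{patch}(ii), because $D[x^{\pm1};\alpha]$ has (RL). There exists $m_0$ such that $f(T)$ and $f(g^mT)$ are coprime in $\K[T^{\pm1}]$ for all $m>m_0$. Now
\[
yx^m=ax^{m-1}\quad\text{and}\quad x^my=\alpha^m(a)x^{m-1}.
\]
So, for $m>m_0$, an ideal of $C$ that contains $x^m$ contains $x^{m-1}$. Thus all the remaining primes contain $x^{m_0}$, and $P$ is locally closed.

Suppose now that $x^m\in P$. Then $y^mx^m=0$ in $C$, so $\prod_{k=0}^{m-1}f(g^{-k}h)=0$. Hence $h$ is algebraic, $f$ is not constant and $g$ has infinite order. Let $e$ be a primitive idempotent of the finite-dimensional algebra $\K[h]$. Conjugation by $h$ acts on the component $C_k$ of degree $k$ by $g^{-k}$, whereas it acts unipotently on $eCe$. Hence $eC_ke=0$ for $k\neq0$. As $e$ is central in $C_0$, the algebra $eCe=eC_0$ is a factor of $D[s^{-1}]$ and so has (RL). It is prime, and its Goldie quotient ring $e\Fract(C)e$ has centre $\K$. So its non-zero primes have a common non-zero element $r$. A non-zero prime $Q$ of $C$ either contains $e$ or gives a non-zero prime $eQe$ of $eCe$, in which case $r\in Q$. Hence $P$ is locally closed.
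\end{proof}

\subsection{The non-cyclic case}
When $\Gamma(a)$ has larger rank, the coprimality used above is lost. We shall use the standard fact that a non-empty closed subsemigroup of an algebraic group is a subgroup. It implies that if $\langle s\rangle$ is dense then so is $\{s^m:m\geq m_0\}$ for every $m_0$.

\begin{lemma}\label{gaps}
Let $\mathbb S$ be an algebraic torus, let $s$ generate a dense subgroup of $\mathbb S$ and let $F$ be a Laurent polynomial on $\mathbb S$. Suppose that the characters occurring in $F$ do not lie in one coset of a cyclic group. Then, for arbitrarily large $m$, there exists $p\in\mathbb S$ such that
\[
F(p)=0=F(s^mp)\quad\text{and}\quad F(s^kp)\neq0\text{ for }0<k<m.
\]
\end{lemma}
\begin{proof}
Let $V$ be the non-empty hypersurface defined by $F$. We claim that $VV^{-1}$ is dense. Suppose not, and fix an irreducible component $V_1$ of $V$. For any component $V_2$, the closure of $V_1V_2^{-1}$ is irreducible and proper, so it is equal to $V_1p^{-1}$ for every $p\in V_2$. Thus $V_2V_2^{-1}$ lies in the stabilizer of $V_1$. By dimension, $V_2$ is a coset of the identity component of this stabilizer, which is the kernel of a primitive character $\gamma$ independent of $V_2$. Then $F$ is the product of a unit and a polynomial in $\gamma$, contrary to the hypothesis.

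The constructible set $VV^{-1}$ therefore contains a non-empty open set, and so contains $s^m$ for infinitely many $m>0$. For each of these there exists $p$ with $F(p)=0=F(s^mp)$.

Suppose that the lemma is false, so that consecutive zeros of $F$ on any $\langle s\rangle$-orbit are at most $M$ steps apart for some $M\geq1$. Let $F_M(p)=\prod_{k=0}^{M-1}F(s^kp)$ and let
\[
X_m=\{p\in\mathbb S:F_M(s^ip)=0\text{ for }0\leq i\leq m\}.
\]
If $F(p)=0=F(s^mp)$ then $p\in X_m$. So the $X_m$ form a descending chain of non-empty closed sets, and they have a common point $p$. Then $F_M$ vanishes on the dense set $\{s^ip:i\geq0\}$, which is impossible.
\end{proof}

\begin{prop}\label{gwaneg}
Suppose that $D$ is a quantum torus, that $\alpha$ is toric and that $\Gamma(a)$ is torsion-free but not cyclic. Then $B$ has a graded prime ideal $P$ that is not locally closed, such that $x$ is regular modulo $P$ and every ideal strictly containing $P$ contains a power of $x$. If $D$ has no $\alpha$-stable ideals other than $0$ and $D$, then $P=0$.
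\end{prop}
\begin{proof}
By \cite[Section 1]{GLaff}, $Z=Z(D)$ is a Laurent polynomial algebra spanned by monomials, $D$ is free over $Z$, and every ideal of $D$ is generated by its intersection with $Z$. So $Z$ is the coordinate ring of a torus $Y$, and there exists $s\in Y$ such that $\alpha^{-1}(f)(p)=f(sp)$ for $f\in Z$ and $p\in Y$. Choose $p_0\in Y$ at which no $a_\chi$ vanishes. Let $H$ be the closure of $\langle s\rangle$, let $\ov Z$ be the coordinate ring of $Hp_0$ and let $\ov D=D\otimes_Z\ov Z$. Neither $\ov Z$ nor $\ov D$ has a non-zero proper $\alpha$-stable ideal.

The non-zero eigenspaces of $\alpha$ on $\ov Z$ are one-dimensional and are spanned by units. For $\gamma\in\Gamma(a)$, let $e_\gamma\in\ov Z$ be the eigenvector with eigenvalue $\gamma$ and $e_\gamma(p_0)=1$. These span a copy of the group algebra of $\Gamma(a)$, which is the coordinate ring of a torus $\mathbb S$. Let $\pi:Hp_0\rightarrow\mathbb S$ be the corresponding dominant morphism. The map $t\mapsto\pi(tp_0)$ is a homomorphism on $\langle s\rangle$, and hence on $H$. It follows that every component of $Hp_0$ maps onto $\mathbb S$ and that $\pi(sp_0)$ generates a dense subgroup.

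Fix one eigenvalue $\chi_0$. In $\ov Z$ we have $a=a_{\chi_0}(F\circ\pi)$, where the characters occurring in $F$ are the ratios $\chi/\chi_0$. These include $1$ and generate $\Gamma(a)$, so Lemma~\ref{gaps} applies to $F$. Moreover $a$ vanishes on no component of $Hp_0$, so it is regular in $\ov Z$ and in $\ov D$.

Let $P$ be the kernel of $B\rightarrow\ov B=\ov D(\alpha,a)$. As $\alpha$ has infinite order on $\ov Z$, no positive power of $\alpha$ is inner on $\ov D$, and $\ov D[x^{\pm1};\alpha]$ is simple by \cite[Theorem 1.17]{GW}. Hence $\ov B$ is prime and each of its non-zero ideals contains a power of $x$.

By Lemma~\ref{gaps}, for arbitrarily large $m$ there exists $p\in Hp_0$ with $a(p)=0=a(s^mp)$ and $a(s^kp)\neq0$ for $0<k<m$. We follow the usual construction of simple weight modules. Let $V_0$ be a simple $\ov D$-module with central character $sp$. Then $\ov B\otimes_{\ov D}V_0=\bigoplus_{k\in\Z}V_k$, where $V_k$ is a simple $\ov D$-module with central character $s^{k+1}p$. These characters are distinct. Both $yx$ on $V_{k-1}$ and $xy$ on $V_k$ act as the scalar $a(s^kp)$. In particular $xV_{-1}=xyV_0=0$ and $yV_m=yxV_{m-1}=0$, so the $V_k$ with $k<0$ or $k\geq m$ span a submodule. The factor $V_0\oplus\dots\oplus V_{m-1}$ is simple, because $x$ and $y$ give bijections between consecutive summands. Its annihilator is a non-zero prime of $\ov B$ that contains $x^m$ but not $x^{m-1}$.

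The intersection of these primes contains no power of $x$, so it is $0$. Thus $P$ is not locally closed. In the situation of the last statement, $\ov D=D$.
\end{proof}

\section{Ore extensions of quantum space}
\subsection{Notation}
Throughout this section, $\A$ is a quantum affine space with quantum torus $\T$, $\sigma$ is toric with $\sigma(x_i)=\lambda_ix_i$, $\delta$ is a $\sigma$-derivation of $\A$ and $S=\A[z;\sigma,\delta]$. For $\db\in\Z^n$, let $\x^\db=x_1^{d_1}\dots x_n^{d_n}$ and define $q_i(\db)$ by $\x^\db x_i=q_i(\db)x_i\x^\db$. The weight $\db$ is $j$-\emph{exceptional} if $d_j=-1$ and $d_i\geq0$ for $i\neq j$, and we then call $j$ the \emph{pole} of $\db$. We need the following results from \cite[Proposition 4.8, Lemma 5.2 and Proposition 5.3]{J}.

\begin{prop}\label{jordan}
\begin{enumerate}
\item $\delta$ is a finite sum of $\sigma$-derivations of $\A$ that are homogeneous for the $\Z^n$-grading, with weights that are exceptional or lie in $\N_0^n$.
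\item A non-zero component of weight $\db$ is a scalar multiple of $\delta_{\x^\db}$ unless $q_i(\db)=\lambda_i$ for all $i$. In that case $\sigma$ is inner on $\T$ and the component is outer on $\T$.
\item For $j$-exceptional $\db$, $\delta_{\x^\db}$ restricts to a non-zero $\sigma$-derivation of $\A$ if and only if $q_j(\db)\neq\lambda_j$ and $q_i(\db)=\lambda_i$ for $i\neq j$.
\end{enumerate}
\end{prop}

\begin{notn}
From now on we assume that $\delta$ is inner on $\T$, as it must be if $\sigma$ is outer on $\T$. Let $\Delta$ be the set of exceptional weights of non-zero components of $\delta$, and let $J$ be the set of their poles. Subtracting an element of $\A$ from $z$, we may assume that
\[
\delta=\delta_u,\qquad u=\sum_{\db\in\Delta}c_\db\x^\db,\qquad c_\db\in\K^*.
\]
For $\db\in\Delta$ with pole $j$, let
\[
\kappa_\db=\lambda_jq_j(\db)^{-1}\neq1\qquad\text{and}\qquad t_\db=\x^\db x_j\in\A.
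\]
Let $\Gamma(\delta)$ be the subgroup of $\K^*$ generated by the $\kappa_\db$.
\end{notn}

\begin{lemma}\label{poles}
Let $\db\in\Delta$ have pole $j$.
\begin{enumerate}
\item $\sigma(\x^\db)=\kappa_\db^{-1}\x^\db$, so that $\delta_{\x^\db}$ is $\kappa_\db$-skew.
\item $\delta_{\x^\db}(x_j^m)=(1-\kappa_\db^m)t_\db x_j^{m-1}$ for $m\geq1$, and $\delta_{\x^\db}(x_i)=0$ for $i\neq j$.
\item If $\eb\in\Delta$ has pole $k\neq j$ then $\kappa_\db^{1+e_j}\kappa_\eb^{1+d_k}=1$. Hence $\Gamma(\delta)$ has rank at most one if $|J|\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\x^\db\x^\eb=\langle\db,\eb\rangle\x^\eb\x^\db$. By Proposition~\ref{jordan}(iii),
\[
\sigma(\x^\eb)=\langle\db,\eb\rangle\kappa_\db^{e_j}\x^\eb\qquad\text{for all }\eb\in\Z^n.
\]
This gives (i) and (ii). In (iii) it gives $\kappa_\eb^{-1}=\langle\db,\eb\rangle\kappa_\db^{e_j}$ and, by symmetry, $\kappa_\db^{-1}=\langle\eb,\db\rangle\kappa_\eb^{d_k}$. The product of these is the stated relation, in which both exponents are positive.
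\end{proof}

For $N\subseteq\{1,\dots,n\}$, let $\A_N$ and $S_N$ be the localizations of $\A$ and $S$ in which the $x_i$ with $i\notin N$ are inverted. The components of $\delta$ whose poles are outside $N$ are inner on $\A_N$ and can be deleted. Thus
\[
S_N=\A_N[z_N;\sigma,\delta_N],
\]
where $\delta_N$ is the sum of the components with poles in $N$. If $i\notin N\cap J$ then $\delta_N(x_i)=0$, so $x_i$ is normal in $S_N$. For $j\in N\cap J$, let $\Delta_{N,j}$ be the set of those $\db\in\Delta$ that have pole $j$ and have $d_i=0$ for all $i\in N\backslash\{j\}$.

\subsection{A single pole}
\begin{prop}\label{single}
Suppose that $N\cap J=\{j\}$, and let $B_N$ be the factor of $S_N$ by the ideal generated by the $x_i$ with $i\in N\backslash\{j\}$. If $\Delta_{N,j}$ is empty then $B_N$ is a selectively localized quantum space. Otherwise $B_N=D(\alpha,a)$, with $x=x_j$, where $D=\T'[h]$ is a polynomial algebra over the quantum torus $\T'$ on the $x_i$ with $i\notin N$, $\alpha$ is toric and $\Gamma(a)=\langle\kappa_\db:\db\in\Delta_{N,j}\rangle$.
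\end{prop}
\begin{proof}
Write $x$ for $x_j$ and $z$ for $z_N$, and let sums be over $\Delta_{N,j}$. The algebra $B_N$ is the Ore extension of the algebra generated by $\T'$ and $x$ by the $\sigma$-derivation induced by $\sum c_\db\x^\db$. This proves the first statement.

Otherwise, fix $\db_0\in\Delta_{N,j}$ and let $t_0=t_{\db_0}$, which is a unit of $\T'$. In $B_N[x^{-1}]$, let $w=z-\sum c_\db\x^\db$, so that $wx_i=\lambda_ix_iw$ for all the remaining $x_i$. Let
\[
W=wx=zx-\sum c_\db t_\db\in B_N.
\]
If $r=W$ or $r=t_\db$ then $rx_i=\lambda_iq_{ji}x_ir$ for $i\notin N$. Hence $h=t_0^{-1}W$ and the elements $t_0^{-1}t_\db$ commute with $\T'$. Let $D=\T'[h]$ and let $\alpha(r)=xrx^{-1}$. Then
\[
\alpha(W)=\lambda_j^{-1}W\qquad\text{and}\qquad\alpha(t_\db)=\kappa_\db\lambda_j^{-1}t_\db,
\]
so $\alpha$ is toric on $D$, and $B_N[x^{-1}]=D[x^{\pm1};\alpha]$. Let $y=t_0^{-1}z$ and
\[
a=yx=h+\sum c_\db t_0^{-1}t_\db\in Z(D).
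\]
Then $B_N$ is generated by $D$, $x$ and $y=ax^{-1}$, so it is $D(\alpha,a)$. The terms of $a$ are linearly independent and have eigenvalues $\kappa_{\db_0}^{-1}$ and $\kappa_{\db_0}^{-1}\kappa_\db$. This gives $\Gamma(a)$.
\end{proof}

\subsection{Several poles}
For a prime $P$ of $S$, let $N(P)$ be the set of those $i$ such that $x_i$ is nilpotent modulo $P$. By Subsection~\ref{loc}, the other $x_i$ are regular modulo $P$, so $P$ extends to a prime of $S_{N(P)}$.

\begin{lemma}\label{several}
Suppose that $\Gamma(\delta)$ is torsion-free. Let $P$ be a prime of $S$ and let $N=N(P)$. Then $x_i\in P$ for all $i\in N\backslash J$. If $|N\cap J|\geq2$ then $x_i\in P$ for all $i\in N$.
\end{lemma}
\begin{proof}
We work in the prime ring $C=S_N/PS_N$. For $i\in N\backslash J$, $x_i$ is normal and nilpotent, so it is $0$.

Suppose that $|N\cap J|\geq2$. Let $\mathfrak n$ be the ideal of the image of $\A_N$ generated by the $x_i$ with $i\in N$. It is nilpotent. Let $j\in N\cap J$, and choose $\eb\in\Delta$ with pole $k\in N\backslash\{j\}$. For $\db\in\Delta_{N,j}$ we have $d_k=0$, so $\kappa_\db^{1+e_j}=\kappa_\eb^{-1}$ by Lemma~\ref{poles}(iii). As $\Gamma(\delta)$ is torsion-free, these $\kappa_\db$ have a common value $\kappa$, which is not a root of unity. Let
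\[
v=\sum_{\db\in\Delta_{N,j}}c_\db t_\db.
\]
The terms of $v$ have the same commutation relations with the $x_i$, have the same eigenvalue $\kappa^{-1}\lambda_j$ for $\sigma$, and are killed by $\delta_N$. So $v$ is normal in $S_N$, and in $C$ it is either $0$ or regular.

Suppose that $v$ is regular, and let $m\geq1$ be minimal with $x_j^m=0$ in $C$. By Lemma~\ref{poles}(ii), there exists $r\in\mathfrak n$ such that
\[
0=z_Nx_j^m-\lambda_j^mx_j^mz_N=\big((1-\kappa^m)v+r\big)x_j^{m-1}.
\]
As $v\mathfrak n=\mathfrak nv$, the element $v^{-1}r$ of $\Fract(C)$ is nilpotent. So the first factor is invertible and $x_j^{m-1}=0$, a contradiction.

Therefore $v=0$, and $z_Nx_j-\lambda_jx_jz_N\in\mathfrak n$. This holds for all $j\in N$, so $C\mathfrak n\subseteq\mathfrak nC$. Hence $\mathfrak nC$ is a nilpotent ideal of $C$, and it is $0$.
\end{proof}

\begin{theorem}\label{main}
Let $S=\A[z;\sigma,\delta]$, where $\A$ is a quantum affine space, $\sigma$ is toric and $\delta$ is inner on $\T$. Suppose that $\Gamma(\delta)$ is torsion-free. Then $S$ satisfies the Dixmier--Moeglin equivalence if and only if $\Gamma(\delta)$ is cyclic. If $\Gamma(\delta)$ is not cyclic then $S$ has a primitive ideal that is not locally closed.
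\end{theorem}
\begin{proof}
Suppose that $\Gamma(\delta)$ is cyclic, and let $N\subseteq\{1,\dots,n\}$. If $|N\cap J|=1$ then $B_N$ has (RL), by Propositions~\ref{single} and \ref{gwapos}. Otherwise let $B_N$ be the factor of $S_N$ by the ideal generated by the $x_i$ with $i\in N$. This is generated by $z_N$ and the $x_i^{\pm1}$ with $i\notin N$. It is therefore a factor of a selectively localized quantum space and has (RL). By Lemma~\ref{several}, every prime $P$ of $S$ is the contraction of a prime of $B_{N(P)}$. By Lemma~\ref{patch}(iii), $S$ has (RL), and the equivalence follows from Subsection~\ref{dme}.

Suppose that $\Gamma(\delta)$ is not cyclic. Being finitely generated and torsion-free, it has rank at least two, so $J=\{j\}$ for some $j$ by Lemma~\ref{poles}(iii). Apply Proposition~\ref{single} with $N=\{j\}$. Here $S_N=D(\alpha,a)$, $\Gamma(a)=\Gamma(\delta)$ and $W\in S$. The element $W$ commutes with each $x_i$ up to a scalar. Also $Ww=\lambda_j^{-1}wW$ and, by Lemma~\ref{poles}(i), $W\x^\db=\lambda_j^{-1}\x^\db W$ for $\db\in\Delta$. So $Wz=\lambda_j^{-1}zW$, and $c=W\prod_{i\neq j}x_i$ is normal in $S$. We have
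\[
S[c^{-1}]=\T'[h^{\pm1}](\alpha,a).
\]
Let $P$ be the contraction to $S$ of the prime given by Proposition~\ref{gwaneg}. It is not locally closed in the open subset $\Spec S[c^{-1}]$, so it is not locally closed in $\Spec S$. A prime that strictly contains $P$ contains $c$ or a power of $x_j$, so it contains a power of $b=x_jc$. In the graded ring $(S/P)[c^{-1}]$, $b$ is regular and has degree $1$. By Lemma~\ref{prim}, $P$ is primitive.
\end{proof}

\section{Examples}
\subsection{Dimension three}
\begin{example}\label{three}
Let $\A$ be the quantum plane with $xt=3tx$, and let $\sigma(x)=2x$ and $\sigma(t)=\frac13t$. By Proposition~\ref{jordan}(iii), there is a $\sigma$-derivation $\delta$, with components of weights $(-1,0)$ and $(-1,1)$, such that $\delta(x)=1-t$ and $\delta(t)=0$. The Ore extension $S$ has relations
\[
xt=3tx,\qquad tz=3zt,\qquad zx-2xz=1-t.
\]
It is a Noetherian domain. Its associated graded algebra for the standard filtration is a quantum affine space, so it has Gelfand--Kirillov dimension three. The scalars $\kappa_\db$ are $2$ and $6$. By Theorem~\ref{main}, \emph{$S$ does not satisfy the Dixmier--Moeglin equivalence}. In the notation of the proof, $\alpha(t)=3t$ and $\alpha(W)=\frac12W$. So $\K[t^{\pm1},W^{\pm1}]$ has no non-zero proper $\alpha$-stable ideal, and the primitive ideal that fails to be locally closed is $0$.

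The modules responsible are easily written down. For $m\geq1$, let
\[
\eta_m=\frac{\sum_{k=0}^{m-1}2^{-k}}{\sum_{k=0}^{m-1}6^{-k}}\qquad\text{and}\qquad\mu_i=2^{i-1}\sum_{k=0}^{i-1}\big(2^{-k}-\eta_m6^{-k}\big).
\]
Then $\mu_0=0=\mu_m$ and $\mu_{i+1}-2\mu_i=1-3^{-i}\eta_m$. So $S$ acts on a space with basis $v_0,\dots,v_{m-1}$ by
\[
xv_i=v_{i+1},\qquad tv_i=3^{-i}\eta_mv_i,\qquad zv_i=\mu_iv_{i-1},
\]
where $v_{-1}=0=v_m$. The sequence $(\eta_m)$ is strictly increasing, so $\mu_i\neq0$ for $0<i<m$ and the module is simple. The annihilators of these modules intersect in $0$.

Here both $\sigma$ and $\delta$ preserve the span of $1$, $x$ and $t$, $\delta$ is locally nilpotent, and all primes of $\A$ are completely prime. So the theorem of \cite{BWW} does not extend to Ore extensions of mixed type without a further hypothesis.
\end{example}

\begin{example}
Suppose that $q$ is not a root of unity and let $f$ and $g$ be arbitrary polynomials. The algebras with relations
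\[
xy=qyx,\qquad zx=qxz+g(y),\qquad zy=q^{-1}yz+f(x)
\]
are considered in \cite[Examples 3.8]{J}. In general $\delta$ is neither locally nilpotent nor $\mu$-skew for any $\mu$. A term $y^i$ in $g$ contributes the scalar $q^{i+1}$ and a term $x^i$ in $f$ contributes $q^{-(i+1)}$. So $\Gamma(\delta)\subseteq\langle q\rangle$, and all of these algebras satisfy the Dixmier--Moeglin equivalence.
\end{example}

\subsection{Artin--Schelter regular algebras}
\begin{example}
Let $p_1,p_2,\lambda\in\K^*$, let $F$ be a binary quadratic form, and let $S$ have generators $x,t_1,t_2,z$ and relations
\[
t_1t_2=t_2t_1,\qquad xt_i=p_it_ix,\qquad t_iz=p_izt_i,\qquad zx-\lambda xz=F(t_1,t_2).
\]
Being a graded Ore extension of a quantum affine $3$-space, $S$ is a Noetherian Koszul Artin--Schelter regular domain of global dimension four. A term $t_1^it_2^j$ in $F$ contributes the scalar $\lambda p_1^ip_2^j$, provided that this is not $1$.

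Suppose that $p_1$ and $p_2$ are multiplicatively independent, that $\lambda$ is $1$ or $p_1p_2$, and that $F$ has at least two terms. Then $\Gamma(\delta)\simeq\Z^2$, so $S$ does not satisfy the Dixmier--Moeglin equivalence. The relations with $\lambda=p_1p_2$ have the form of those of the family $\mathsf L(1,1,2)$ in Pym's classification \cite{Pym} of deformations of projective $3$-space. In contrast, if $\lambda=1$, $F=t_1^2-t_2^2$ and $p_2=p_1^{-1}$ is not a root of unity, then $\Gamma(\delta)$ is infinite cyclic and the equivalence holds. In that case $S/(t_1t_2-1)S$ is a version of $U_q(\mathfrak{sl}_2)$.
\end{example}

\subsection{Invariants of a torus}
\begin{example}
For $p=2,3$, let $A_p=\K[h](\alpha,h-1)$, where $\alpha(h)=ph$. This is the quantized Weyl algebra with relation $xy-pyx=p-1$. By Theorem~\ref{qskew} or \cite{GL}, $A_2\otimes A_3$ satisfies the Dixmier--Moeglin equivalence. Let $\K^*$ act on it through the difference of the two $\Z$-gradings. The algebra of invariants is
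\[
B=\K[h_1,h_2]\big(\alpha,(h_1-1)(h_2-1)\big),\qquad\alpha(h_1)=2h_1,\quad\alpha(h_2)=3h_2.
\]
By Proposition~\ref{gwaneg}, applied after inverting $h_1h_2$, and Lemma~\ref{prim}, with $b=xh_1h_2$, the zero ideal of $B$ is primitive and is not locally closed. So the equivalence is not inherited by the invariants of a rational torus action.
\end{example}

\section{Iterated Ore extensions of $\K$}
\begin{theorem}\label{iterated}
Let $R_0=\K$ and, for $1\leq i\leq n$, let $R_i=R_{i-1}[x_i;\sigma_i,\delta_i]$. Suppose that, for each $i$, one of the following holds:
\begin{enumerate}
\item $\sigma_i$ is a locally finite automorphism and $\delta_i$ is $q_i$-skew, where $q_i$ is not a root of unity;
\item $\sigma_i=\id$ and $\delta_i$ is locally finite.
\end{enumerate}
Then $R_n$ satisfies the Dixmier--Moeglin equivalence. The same is true if $R_0$ is one of the algebras in Theorem~\ref{main} for which $\Gamma(\delta)$ is cyclic or, when $\K$ is uncountable, if $R_0$ is any affine Noetherian algebra that satisfies the equivalence.
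\end{theorem}
\begin{proof}
Each $R_i$ is affine and Noetherian. By Theorem~\ref{qskew}, Proposition~\ref{der} and induction, $R_n$ has (RL). It satisfies the Nullstellensatz by Subsection~\ref{dme}.
\end{proof}

\begin{rmks}
(i) In \cite{GL}, the $\sigma_i$ are induced by elements of a torus that acts on the whole of $R_n$ with the $x_i$ as eigenvectors, and this forces $\delta_i$ to be $q_i$-skew. Cauchon's description of the spectrum by deleting derivations \cite{Cau} requires the $\delta_i$ to be locally nilpotent. In Theorem~\ref{iterated}(i), $\sigma_i$ need not be diagonalizable or extend to $R_n$, and $\delta_i$ need not be locally finite. Example~\ref{three} shows that $\delta_i$ cannot be allowed to be a sum of two such skew derivations, and \cite{BLLM} shows that $q_i=1$ cannot be allowed.

(ii) We have not decided whether the equivalence can fail for an affine Noetherian algebra of Gelfand--Kirillov dimension less than three. Theorem~\ref{main} does not cover the cases in which $\Gamma(\delta)$ has torsion or $\delta$ has a component that is conjugate to a derivation. The latter includes all derivations of commutative polynomial algebras.
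\end{rmks}

\begin{thebibliography}{99}
\bibitem{Bav} V. V. Bavula, Generalized Weyl algebras and their representations, St. Petersburg Math. J. 4 (1993), 71--92.
\bibitem{Bell} J. P. Bell, On the importance of being primitive, Rev. Colombiana Mat. 53 (2019), suppl., 87--112.
\bibitem{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez and R. Moosa, Poisson algebras via model theory and differential-algebraic geometry, J. Eur. Math. Soc. 19 (2017), 2019--2049.
\bibitem{BWW} J. Bell, K. Wu and S. Wu, The Dixmier--Moeglin equivalence for extensions of scalars and Ore extensions, Contemp. Math. 688 (2017), 1--14.
\bibitem{BR} G. Benkart and T. Roby, Down-up algebras, J. Algebra 209 (1998), 305--344.
\bibitem{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.
\bibitem{CM} P. A. A. B. Carvalho and I. M. Musson, Down-up algebras and their representation theory, J. Algebra 228 (2000), 286--310.
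\bibitem{Cau} G. Cauchon, Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques, J. Algebra 260 (2003), 476--518.
\bibitem{G} K. R. Goodearl, Prime ideals in skew polynomial rings and quantized Weyl algebras, J. Algebra 150 (1992), 324--377.
\bibitem{GLaff} K. R. Goodearl and E. S. Letzter, Prime and primitive spectra of multiparameter quantum affine spaces, CMS Conf. Proc. 22 (1998), 39--58.
\bibitem{GL} K. R. Goodearl and E. S. Letzter, The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras, Trans. Amer. Math. Soc. 352 (2000), 1381--1403.
\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge Univ. Press, 2004.
\bibitem{Jprim} D. A. Jordan, Primitivity in skew Laurent polynomial rings and related rings, Math. Z. 213 (1993), 353--371.
\bibitem{Jdu} D. A. Jordan, Down-up algebras and ambiskew polynomial rings, J. Algebra 228 (2000), 311--346.
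\bibitem{J} D. A. Jordan, Skew derivations of quantum tori and quantum affine spaces, arXiv preprint, 2024.
\bibitem{KK} E. Kirkman and J. Kuzmanovich, Primitivity of Noetherian down-up algebras, Comm. Algebra 28 (2000), 2983--2997.
\bibitem{KS} E. Kirkman and L. W. Small, Examples of FCR-algebras, Comm. Algebra 30 (2002), 3311--3326.
\bibitem{L0} M. Lorenz, Primitive ideals of group algebras of supersoluble groups, Math. Ann. 225 (1977), 115--122.
\bibitem{L1} M. Lorenz, Group actions and rational ideals, Algebra Number Theory 2 (2008), 467--499.
\bibitem{L2} M. Lorenz, Algebraic group actions on noncommutative spectra, Transform. Groups 14 (2009), 649--675.
\bibitem{McCR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., Amer. Math. Soc., 2001.
\bibitem{Pym} B. Pym, Quantum deformations of projective three-space, Adv. Math. 281 (2015), 1216--1241.
\end{thebibliography}

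\end{document}
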